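\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\Ai}{\operatorname{Ai}}

\title{General Solution of the Trilinear Equations, Localized Solutions and Dromion Resolution for the (2+1) dimensional K-dV and NNV equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we obtain the general solution of the trilinear equations which govern the truncated Painlev\'e expansions of the (2+1) dimensional K-dV and Nizhnik-Novikov-Veselov (NNV) equations. We then go beyond truncation and express every rapidly decreasing solution, for arbitrary smooth bounded boundaries, through one explicit series in a solution of the linearized equation. The series gives the exact lifespan for initial data of any size. For multi-soliton boundaries, we prove that data which are small in $L^1$, or close in $L^1$ to a dromion, produce solutions which exist for all positive times and converge uniformly to a sum of dromions. In particular, the (1,1) dromion is asymptotically stable. Large data can blow up in finite time.
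\end{abstract}

\section{Introduction}

Dromions were discovered in the Davey-Stewartson I equation \cite{BLMaP}, where Fokas and Santini \cite{FS} showed that suitable boundaries create them out of general initial data. Similar structures occur in the (2+1) dimensional K-dV equation \cite{BLMP} and in the NNV equation \cite{N80}, and many have been constructed by bilinear and variable separation methods \cite{RL,TLZ}. Senthil Kumar, Radha and Lakshmanan \cite{SRL} reduced the truncated Painlev\'e expansion \cite{WTC} of both systems to trilinear equations for the manifold $\phi$. In the K-dV case they found the solution
\begin{equation}
\phi=c_1+c_2f(x,t)+c_3h(y)+c_4f(x,t)g(y), \label{old}
\end{equation}
and in the NNV case its analogue with $h=g=g(y,t)$. They studied dromion collisions within this family and left open the problem of finding more general solutions of the trilinear equations.

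Larger families are known from the Moutard transformation. Its iteration yields Pfaffians of any finite order \cite{AN,Ohta}, whose dromion asymptotics were worked out in \cite{Unal}. Hu, Lou and Liu \cite{HLL} used two steps of it to extend the variable separation solutions, subject to linear constraints which they solved in the product case. Its relation to the singular manifold method was studied in \cite{EL,AERS}. These works construct particular solutions. For general data, the inverse scattering method goes back to \cite{N80,BLMP,N88}. Nizhnik \cite{N24} has recently given a global existence theorem with boundaries for the modified (cubic) equation, where a conserved operator norm keeps the scattering data admissible. For the equations considered here, as we shall see, the data can leave the admissible set. The results on the elliptic Novikov-Veselov equation, such as \cite{Perry}, concern a different real form, in which $x$ and $y$ are complex conjugate.

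In this paper, we prove three results for both equations. First, we solve the problem left open in \cite{SRL} by finding all solutions of the trilinear equations (Theorem 1). They turn out to be exactly the two step Moutard solutions, and we reduce their constraints to quadratures. Secondly, we give one formula for all localized solutions, with their exact lifespan (Theorem 2). Thirdly, we prove global existence and resolution into dromions for an open set of data, with radiation present (Theorem 3). The limiting dromions have precisely the form (\ref{old}), so that this special family describes the final state of general solutions. To our knowledge, the completeness in Theorem 1, the inversion formula and lifespan in Theorem 2, and Theorem 3 are new.

The paper is arranged as follows. Section 2 integrates the trilinear equations. Section 3 constructs the general localized solution. Section 4 contains the asymptotic analysis, the stability of the dromion and the singular solutions, and section 5 discusses the results. Two auxiliary facts are proved in the appendices.

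\section{The (2+1) dimensional K-dV and NNV equations and general solution of the trilinear equations}

We treat the two equations together in the form
\begin{equation}
E\equiv u_t+a(u_{xx}-3uv)_x+b(u_{yy}-3uw)_y=0,\qquad v_y=u_x,\quad w_x=u_y, \label{nnv}
\end{equation}
with $a>0$, $b\ge0$. The K-dV equation is the case $a=1$, $b=0$, in which $w$ plays no role. The terms $cu_x+du_y$ of the generalized NNV equation disappear in a moving frame. Functions are real and smooth unless stated otherwise.

\subsection{Trilinearization}

The expansion truncated over the vacuum $(0,V(x,t),W(y,t))$ is
\begin{equation}
u=-2(\ln\phi)_{xy},\qquad v=V-2(\ln\phi)_{xx},\qquad w=W-2(\ln\phi)_{yy}. \label{trunc}
\end{equation}
We work near a point where $\phi_x\phi_y\ne0$ and put
\begin{gather*}
\cA=a(\partial_x^3-3V\partial_x),\qquad \cB=b(\partial_y^3-3W\partial_y),\\
k=\frac{\phi_x\phi_{xxy}-\phi_{xx}\phi_{xy}}{\phi_y},\qquad
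l=\frac{\phi_y\phi_{xyy}-\phi_{yy}\phi_{xy}}{\phi_x}.
\end{gather*}
From (\ref{trunc}) we have $u_{xx}-3uv=-2[(\phi_{xxx}-3V\phi_x+3k)/\phi]_y+6k_y/\phi$, and similarly in $y$. Hence
\[
E=-2\Big(\frac{\cN}{\phi}\Big)_{xy}+6a\Big(\frac{k_y}{\phi}\Big)_x+6b\Big(\frac{l_x}{\phi}\Big)_y,
\qquad \phi_y^2k_y=\phi_x^2l_x=-T,
\]
where $T$ and $\cN$ are the left sides of
\begin{subequations}\label{tri}
\begin{align}
T&\equiv\phi_{xx}(\phi_y\phi_{xyy}-\phi_{yy}\phi_{xy})+\phi_x(\phi_{yy}\phi_{xxy}-\phi_y\phi_{xxyy})=0,\label{triT}\\
\cN&\equiv\phi_t+\cA\phi+\cB\phi+3ak+3bl=0.\label{triN}
\end{align}
\end{subequations}
The coefficients of $\phi^{-3}$ and $\phi^{-2}$ in $E$ give $\cN=0$ and $(a\phi_x^3+b\phi_y^3)T=0$. For a noncharacteristic manifold, $a\phi_x^3+b\phi_y^3\neq0$, the truncation conditions are therefore exactly (\ref{tri}). Eq. (\ref{triT}) is the first trilinear equation of \cite{SRL}. The second arises on solving (\ref{triN}) for $V$ and requiring $V_y=0$.

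\subsection{Integration of the spatial equation}

Given $\phi$, consider the linear system
\begin{equation}
\phi_x\omega_y+\phi_y\omega_x=\phi_{xy}\omega,\qquad \omega_{xy}=0. \label{aux}
\end{equation}
Differentiating in $x$, we get $\phi_x\omega_{xx}=k\omega+\phi_{xx}\omega_x$. Thus (\ref{aux}) is equivalent to $X_x=PX$, $X_y=QX$ for $X=(\omega,\omega_x)^T$, where
\[
P=\begin{pmatrix}0&1\\ k/\phi_x&\phi_{xx}/\phi_x\end{pmatrix},\qquad
Q=\begin{pmatrix}\phi_{xy}/\phi_x&-\phi_y/\phi_x\\0&0\end{pmatrix}.
\]
The lower left entry of $P_y-Q_x+[P,Q]$ is $k_y/\phi_x$, and the other entries vanish. If $T=0$, the solutions of (\ref{aux}) at each $t$ therefore form a two dimensional space. The traces of $P$ and $Q$ are the derivatives of $\ln|\phi_x|$, so there is a basis, smooth in $t$, with Wronskian $\phi_x$. We denote it by $\omega=(\omega_1,\omega_2)$ and write $p\wedge q=p_1q_2-p_2q_1$. Then (\ref{aux}) gives
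\begin{equation}
\phi_x=\omega\wedge\omega_x,\qquad \phi_y=-\omega\wedge\omega_y,\qquad \omega_{xy}=0. \label{mout}
\end{equation}
Conversely, (\ref{mout}) and the Pl\"ucker identity give $k=-\omega_x\wedge\omega_{xx}$ and $l=\omega_y\wedge\omega_{yy}$, so that $k_y=0$ and $T=0$.

\subsection{Time dependence}

Put $r=\omega_t+\cA\omega+\cB\omega$, so that $r_{xy}=0$. By (\ref{mout}),
\[
\cN=\phi_t+\omega\wedge(\cA\omega-\cB\omega)-2a\,\omega_x\wedge\omega_{xx}+2b\,\omega_y\wedge\omega_{yy},
\]
and differentiation yields
\begin{equation}
\cN_x=\omega\wedge r_x+r\wedge\omega_x,\qquad \cN_y=-\omega\wedge r_y-r\wedge\omega_y. \label{Nx}
\end{equation}
Now let $\cN=0$. The identity $(\omega\wedge\omega_x)\omega_y-(\omega\wedge\omega_y)\omega_x=(\omega_y\wedge\omega_x)\omega$ holds for every plane vector function. Apply it to $\omega+\epsilon r$. By (\ref{Nx}) its three coefficients do not change to first order in $\epsilon$, so both components of $r$ satisfy (\ref{aux}). Hence $r=\Gamma(t)\omega$ for a matrix $\Gamma$, and (\ref{Nx}) gives $\operatorname{tr}\Gamma=0$. Replacing $\omega$ by $R(t)\omega$, where $R'=-R\Gamma$ and $\det R=1$, we preserve (\ref{mout}) and achieve $r=0$.

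After a constant rotation we may assume $\omega_{1x}\omega_{1y}\ne0$ near the given point. Write $\omega=f(x,t)-g(y,t)$. Then $f_t+\cA f=g_t+\cB g$ depends on $t$ alone. We make it zero by adding the same function of $t$ to $f$ and $g$.

\subsection{Solution in terms of arbitrary functions}

We take $\xi=f_1$ and $\eta=g_1$ as coordinates and write $f_2=Z_\xi(\xi,t)$, $g_2=Y_\eta(\eta,t)$. Then
\begin{equation}
\xi_t+\cA\xi=0,\qquad \eta_t+\cB\eta=0, \label{xieta}
\end{equation}
and (\ref{mout}) integrates to
\begin{equation}
\phi=(\xi-\eta)(Z_\xi+Y_\eta)-2(Z-Y), \label{gen}
\end{equation}
a function of $t$ being absorbed in $Z$. By (\ref{xieta}), the operator $\partial_t+\cA$ sends a function $H(\xi,t)$ to $H_t+a(\xi_x^3H_{\xi\xi})_\xi$, where $H_t$ is taken at fixed $\xi$. Also $k=-\xi_x^3Z_{\xi\xi\xi}$ and $l=\eta_y^3Y_{\eta\eta\eta}$. Substituting, we find
\[
\cN=(\xi-\eta)(\hat Z_\xi+\hat Y_\eta)-2(\hat Z-\hat Y),
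\]
where $\hat Z$ and $\hat Y$ are the left sides of
\begin{equation}
Z_t+a\xi_x^3Z_{\xi\xi\xi}=0,\qquad Y_t+b\eta_y^3Y_{\eta\eta\eta}=0. \label{ZY}
\end{equation}
The equations for $f_2$ and $g_2$ say that $\hat Z_\xi=\hat Y_\eta=0$. So $\cN=0$ makes $\hat Z=\hat Y$ a function of $t$, which we remove by adding the same function of $t$ to $Z$ and $Y$. Conversely, (\ref{xieta})--(\ref{ZY}) imply (\ref{mout}) and $\cN=0$. We have proved the following.

\begin{theorem}
Near a point where $\phi_x\phi_y\neq0$, the solutions of (\ref{tri}) are exactly the functions (\ref{gen}), where $\xi(x,t)$, $\eta(y,t)$, $Z(\xi,t)$ and $Y(\eta,t)$ satisfy $\xi_x\eta_y\ne0$, (\ref{xieta}) and (\ref{ZY}).
\end{theorem}

Since the vacuum is at our disposal, no differential equation remains to be solved. For an arbitrary $Z(\xi,t)$ with $Z_tZ_{\xi\xi\xi}\ne0$, the functions $\xi$ and $V$ are given by
\begin{equation}
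x=x_0(t)-\int\Big(\frac{aZ_{\xi\xi\xi}}{Z_t}\Big)^{1/3}d\xi,\qquad V=\frac{\xi_t+a\xi_{xxx}}{3a\xi_x}.
\end{equation}
If instead $Z_{\xi\xi\xi}\equiv0$, then $Z$ is a quadratic polynomial with constant coefficients and $\xi(x,t)$ is arbitrary. One of these cases holds near every point of an open dense set. The same applies to $Y$ when $b>0$, while for the K-dV equation $\eta(y)$ and $Y(\eta)$ are arbitrary. The family (\ref{old}) has $k=0$, so it lies in the degenerate case $Z_{\xi\xi\xi}\equiv0$.

\section{Localized solutions corresponding to an arbitrary function of two variables}

At a fixed time, (\ref{gen}) contains only functions of one variable, and so does any Moutard Pfaffian of finite order. We now construct solutions with arbitrary localized initial data. Let $\cS$ be the real Schwartz space of the plane. Let $V(x,t)$ and $W(y,t)$ be given, bounded with all their derivatives on bounded time intervals. A \emph{localized solution} on an interval $I$ is a solution $u\in C^1(I;\cS)$ of (\ref{nnv}) with
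\begin{equation}
v=V+\int_{-\infty}^yu_x\,dy',\qquad w=W+\int_{-\infty}^xu_y\,dx'. \label{bdry}
\end{equation}
We write $\langle u\rangle=\int_{-\infty}^x\int_{-\infty}^yu$, and $\|\cdot\|_1$ for the $L^1$ norm.

\subsection{The direct and inverse series}

For $u\in\cS$, let $\psi(x,y;s)$ be the Riemann function of $\psi_{xy}=u\psi$ which equals 1 on $x=-\infty$ and on $y=s$:
\begin{equation}
\psi=1-\int_{-\infty}^x\int_y^su\psi\,dy'dx'. \label{volt}
\end{equation}
Put $G(x,s)=\psi(x,-\infty;s)$ and $\cF[u]=\frac12G_{xy}$. Iteration of (\ref{volt}) gives
\begin{equation}
G(x,y)=1+\sum_{n\ge1}(-1)^n\int_{x_n<\dots<x_1<x}\int_{y_1<\dots<y_n<y}\ \prod_{i=1}^nu(x_i,y_i). \label{G}
\end{equation}
For $F\in\cS$ we define
\begin{equation}
\tau[F](x,y)=1+\sum_{n\ge1}\int_{x_1<\dots<x_n<x}\int_{y_1<\dots<y_n<y}\det\big(F(x_i,y_j)\big)_{i,j=1}^n. \label{tau}
\end{equation}
On the set $\cO=\{F\in\cS:\inf\tau[F]>0\}$ we put $\cU[F]=-2(\ln\tau[F])_{xy}$. We shall show that $\cU$ is the inverse of $\cF$.

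To settle convergence, replace $x,y,s$ by their arctangents and transform $u$ and $F$ as densities. The series keep their form, and $\cS$ becomes the space of smooth functions supported in a fixed closed square. Each domain of integration is a product of two simplices, of volume at most $C^n/(n!)^2$. Mapping them affinely onto fixed simplices, we bound the derivatives of order $j$ of the $n$th term by $C_j^nn^j/n!$, uniformly for $u$ or $F$ in bounded sets, real or complex. Thus $\psi$, $G$ and $\tau$ are smooth up to infinity and depend smoothly on $u$ or $F$. Also $\tau[\cF[\lambda u]](x,y)$ is entire in $\lambda$. Outside the square, $G$ and $\tau$ are locally independent of one of the variables. Hence $\cO$ is open, and $\cF$ and $\cU$ are smooth maps into $\cS$.

The mixed derivative of the $n$th term of (\ref{G}) is obtained by fixing $x_1=x$ and $y_n=y$. Its $L^1$ norm is at most the integral of $\prod|u(x_i,y_i)|$ over $x_n<\dots<x_1$, which is $\|u\|_1^n/n!$. The same estimate for differences gives
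\begin{equation}
\big\|2\cF[u]-2\cF[\tilde u]+u-\tilde u\big\|_1\le(e^R-1)\|u-\tilde u\|_1
\quad\text{if }\|u\|_1,\|\tilde u\|_1\le R. \label{lip}
\end{equation}
In particular, $\cF$ is injective on the ball $\|u\|_1<\ln2$.

\subsection{Sums of products of arbitrary functions}

Let $F=\sum_{i=1}^df_i'(x)g_i'(y)$, where $f_i$ and $g_i$ vanish at $-\infty$ and have Schwartz derivatives. All integrals in this subsection start at $-\infty$. We set
\[
S(f,h)=\int^x(f_xh-fh_x)\,dx',
\]
and likewise for functions of $y$. Take anticommuting generators $e_i,\bar e_i$, and put
\begin{equation}
\alpha=\sum f_ie_i,\quad\beta=\sum g_i\bar e_i,\quad
\Phi=(1+\alpha)\exp\int^x\alpha'\alpha,\quad \Psi=(1+\beta)\exp\int^y\beta\beta'. \label{Phi}
\end{equation}
Since $\alpha^2=\beta^2=0$, we have $\Phi'=\alpha'\Phi$ and $\Psi'=\Psi\beta'$. Therefore
\begin{equation}
\Phi=\sum_{n\ge0}\int_{x_1<\dots<x_n<x}\alpha'(x_n)\cdots\alpha'(x_1),\qquad
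\Psi=\sum_{n\ge0}\int_{y_1<\dots<y_n<y}\beta'(y_1)\cdots\beta'(y_n). \label{ord}
\end{equation}
The equality of (\ref{Phi}) and (\ref{ord}) is de Bruijn's formula \cite{dB}.

Let $[X]$ be the coefficient of $e_1\bar e_1\cdots e_d\bar e_d$ in $X\exp\sum e_i\bar e_i$. It vanishes on monomials with unequal numbers of $e$'s and $\bar e$'s, and $[e_{i_n}\cdots e_{i_1}\bar e_{j_1}\cdots\bar e_{j_n}]=\det(\delta_{i_pj_q})$. Using first (\ref{ord}) and then (\ref{Phi}), we obtain
\begin{equation}
\tau[F]=[\Phi\Psi]=\Big[\exp\Big(\int^x\alpha'\alpha+\alpha\beta+\int^y\beta\beta'\Big)\Big]=\pm\operatorname{Pf}\Omega, \label{pf}
\end{equation}
where, with $f$ and $g$ now denoting columns,
\[
\Omega=\begin{pmatrix}(S(f_i,f_j))&I+fg^T\\-I-gf^T&-(S(g_i,g_j))\end{pmatrix}.
\]
So for such $F$ the series is a Moutard Pfaffian of the kind found in \cite{AN,Ohta}.

We next compute the Riemann function of $u=\cU[F]$, assuming $F\in\cO$. Put
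\[
\omega=\begin{pmatrix}f\\g\end{pmatrix},\qquad
\Lambda=\Omega+\omega\omega^T=\begin{pmatrix}2\int^xf'f^T&I+2fg^T\\-I&2\int^ygg'^T\end{pmatrix}.
\]
Then $\Lambda_x=2\omega_x\omega^T$ and $\Lambda_y=2\omega\omega_y^T$. As $\Omega$ is invertible and skew, $\det\Lambda=\tau^2$, and $\chi=\Lambda^{-1}\omega=\Omega^{-1}\omega$ satisfies $\omega^T\chi=0$. It follows in turn that
\[
\chi_x=\Lambda^{-1}\omega_x,\qquad(\ln\det\Lambda)_y=2\omega_y^T\chi,\qquad u=-2\omega_y^T\chi_x,\qquad\chi_{xy}=u\chi.
\]
Let $\chi_2$ be the lower half of $\chi$. By the last two relations,
\[
\psi=1-2\big(g(y)-g(s)\big)^T\chi_2
\]
solves $\psi_{xy}=u\psi$. The equation $\Lambda\chi=\omega$ gives $\chi_2=0$ at $x=-\infty$ and $\chi_2=f$ at $y=-\infty$. Hence $\psi$ is the solution of (\ref{volt}), and $G(x,s)=1+2f(x)^Tg(s)$. This means that
\begin{equation}
\cF[\cU[F]]=F. \label{right}
\end{equation}

\subsection{Passage to general data}

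Finite sums of products are dense in $\cS$, so (\ref{right}) holds on all of $\cO$. Now let $u\in\cS$ be arbitrary. For small real $\lambda$ we have $\cF[\lambda u]\in\cO$. The functions $\cU[\cF[\lambda u]]$ and $\lambda u$ are then small and, by (\ref{right}), have the same image under $\cF$. By (\ref{lip}) they coincide. Since $\tau=1$ on $x=-\infty$ and on $y=-\infty$, this gives $\tau[\cF[\lambda u]]=\exp(-\lambda\langle u\rangle/2)$. Both sides are entire in $\lambda$, and so
\begin{equation}
\tau[\cF[u]]=\exp\big(-\tfrac12\langle u\rangle\big)\qquad\text{for every }u\in\cS. \label{key}
\end{equation}
Thus $\cF$ maps $\cS$ into $\cO$, and $\cU[\cF[u]]=u$.

\subsection{Time evolution}

Take any $u\in C^1(I;\cS)$. Define $v,w$ by (\ref{bdry}) and $E\in\cS$ by (\ref{nnv}), without assuming $E=0$, and put
\[
\rho=\psi_t+a(\psi_{xxx}-3v\psi_x)+b(\psi_{yyy}-3w\psi_y)+b\big(\psi_{sss}-3W(s,t)\psi_s\big).
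\]
Differentiating and using $\psi_{xy}=u\psi$, $v_y=u_x$, $w_x=u_y$, we get the Lax identity $\rho_{xy}=u\rho+E\psi$.

Clearly $\rho=0$ on $x=-\infty$. To evaluate $\rho$ on $y=s$, let $U=\int_{-\infty}^xu\,dx'$ and note that $\psi_y=\int_{-\infty}^xu\psi\,dx'$. On $y=s$ we find successively
\[
\psi=1,\qquad\psi_y=U,\qquad\psi_s=-U,\qquad\psi_{ys}=-\tfrac12U^2.
\]
The derivative $\partial_y+\partial_s$ is tangent to this plane, and $\partial_y^3+\partial_s^3=(\partial_y+\partial_s)^3-3(\partial_y+\partial_s)\partial_y\partial_s$. Hence $\psi_{yyy}+\psi_{sss}=3UU_y$ there. Since $w-W=U_y$, we conclude that $\rho=0$ on $y=s$.

Consequently $\rho=-\int_{-\infty}^x\int_y^s(u\rho+E\psi)$. This is the linearization of (\ref{volt}) with respect to $u$ in the direction $E$, so $\rho$ is the derivative of $\psi$ in that direction. On the other hand, $\rho$ reduces to $G_t+\cA G+\cB G$ at $y=-\infty$. Taking the mixed derivative, we see that for $F=\cF[u]$ the left side of
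\begin{equation}
F_t+a(F_{xx}-3VF)_x+b(F_{yy}-3WF)_y=0 \label{lin}
\end{equation}
equals $d\cF[u](E)$. The differential $d\cF[u]$ is injective, because $\cU\circ\cF$ is the identity. So $E=0$ if and only if (\ref{lin}) holds.

The third order part of (\ref{lin}) has constant coefficients, and the rest is real and of first order. The standard energy estimates for weighted derivatives of $F$ therefore give a unique solution in $C^\infty(\mathbb R;\cS)$ for each $F(0)\in\cS$, depending continuously on $F(0)$. We arrive at the following result.

\begin{theorem}
The map $\cF$ is a bijection of $\cS$ onto $\cO$, with inverse $\cU$. Given $u_0\in\cS$, let $F$ solve (\ref{lin}) with $F(0)=\cF[u_0]$, and let $\tau=\tau[F(t)]$. Let $I$ be the largest interval containing $0$ on which $\inf_{x,y}\tau>0$. Then
\[
u=-2(\ln\tau)_{xy},\qquad v=V-2(\ln\tau)_{xx},\qquad w=W-2(\ln\tau)_{yy}
\]
is a localized solution on the open interval $I$ with $u(0)=u_0$. Every localized solution with this initial value is a restriction of it. At a finite endpoint $t_*$ of $I$,
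\[
\|u(t)\|_1\ge-2\ln|t-t_*|-C\qquad(t\to t_*).
\]
\end{theorem}

For the last assertion, note that $\inf\tau=0$ at $t_*$ and that $\tau_t$ is bounded near $t_*$. By (\ref{key}), $\exp(-\|u\|_1/2)\le\inf\tau\le C|t-t_*|$.

When $F=f_xg_y$, the series stops at $\tau=1+fg$, the product solution of \cite{SRL}. Sums of $d$ products give the Pfaffians (\ref{pf}). General data require all the terms of (\ref{tau}).

\section{Soliton boundaries and resolution into dromions}

From now on $t\ge0$. Let $0<\kappa_1<\dots<\kappa_N$ and $\zeta_i=\kappa_ix-a\kappa_i^3t+\delta_i$, and define
\begin{equation}
V_n=-2(\ln\Theta_n)_{xx},\quad
\Theta_n=\sum_{J\subset\{1,\dots,n\}}\ \prod_{\substack{i,j\in J\\i<j}}B_{ij}\prod_{i\in J}e^{\zeta_i},\quad
B_{ij}=\frac{\kappa_j-\kappa_i}{\kappa_j+\kappa_i}. \label{Theta}
\end{equation}
We take the $N$-soliton boundary $V=V_N$, with $V_0=0$. If $b>0$, we take an $M$-soliton boundary $W$ of the same form, with $y,b$ in place of $x,a$, and mark the corresponding quantities with a hat. Constants $C$ depend only on $a$, $b$ and the boundaries.

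\subsection{The one dimensional linear problem}

Put $L_n=\partial_t+a(\partial_x^3-3V_n\partial_x)$ and $\theta_n=\Theta_n/\Theta_{n-1}$. Appendix B shows that $L_{n-1}\theta_n=0$. We have $\theta_n=1+\varrho_ne^{\zeta_n}$, where $\varrho_n$ is a ratio of two sums of the same exponentials with positive coefficients. So $\varrho_n$ lies between two positive constants and has bounded derivatives, and
\begin{equation}
|\theta_{n,x}|\le C(\theta_n-1),\qquad\int_{-\infty}^x(\theta_n-1)\,dx'\le C(\theta_n-1). \label{th}
\end{equation}
Fix $\gamma_n$ with $a\kappa_{n-1}^2<\gamma_n<a\kappa_n^2$, where $\kappa_0=0$. As $t\to\infty$, we have $e^{\zeta_n}\to0$ uniformly for $x\le\gamma_nt$. For $x\ge\gamma_nt$ we have $\varrho_n\to\prod_{i<n}B_{in}$ and $\varrho_{n,x}\to0$ uniformly. Hence
\begin{equation}
1-\theta_n^{-1}=\sigma_n+o(1),\qquad
\sigma_n=\frac12+\frac12\tanh\frac12\Big(\zeta_n+\sum_{i<n}\ln B_{in}\Big), \label{sig}
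\end{equation}
uniformly in $x$, and the same holds for the $x$-derivatives.

By a \emph{mode} of $L_n$ we mean a solution of $L_nf=0$ such that $f_x$ is smooth in $t$ with values in the Schwartz space and $f(-\infty,t)=0$. A mode is determined by its initial value. We put $\nu(f)=\|f_x(\cdot,0)\|_1$.

\begin{lemma}
For all modes $f,\tilde f$ of $L_n$,
\begin{equation}
|f|\le C\nu(f),\qquad|S(f,\tilde f)|\le C\nu(f)\nu(\tilde f),\qquad|f_x|\le C\nu(f)\ \text{ if }t\ge1. \label{bd}
\end{equation}
There are constants $p_j$ and a mode $f^0$ of $L_0$ such that, as $t\to\infty$,
\begin{equation}
f=f^0+\sum_{j\le n}p_j\sigma_j+o(1),\qquad f_x=\sum_{j\le n}p_j\sigma_{j,x}+o(1), \label{as}
\end{equation}
uniformly in $x$. For each $\gamma>0$, both $f$ and $S(f,\tilde f)$ converge along the lines $x=\gamma t+z$, locally uniformly in $z$.
\end{lemma}

\begin{proof}
For $n=0$ we have
\begin{equation}
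f(x,t)=\int A\Big(\frac{x-s}{(3at)^{1/3}}\Big)f_x(s,0)\,ds,\qquad A(z)=\int_{-\infty}^z\Ai(z')\,dz'. \label{airy}
\end{equation}
Thus $|f|\le C\nu(f)$ and $|f_x|\le Ct^{-1/3}\nu(f)$. Integration by parts shows that the values of $f$ and $S(f,\tilde f)$ at $x=+\infty$ do not depend on $t$. By nonstationary phase, $\int_{\gamma t}^\infty|f_x|\,dx\to0$ for every $\gamma>0$. So $f$ and $S$ tend to those values uniformly on $x\ge\gamma t$. The bound on $S$ is proved in Appendix A.

We pass from $n-1$ to $n$ by a one dimensional Moutard transformation. Write $\theta=\theta_n$, $\mu=\theta_x/\theta$ and $\bar V=V_{n-1}-\mu_x=V_n+\mu_x$. Put
\[
\bar L=\partial_t+a(\partial_x^3-3\bar V\partial_x-3\bar V_x+3\mu\mu_x).
\]
Then
\begin{equation}
(\partial_x-\mu)L_{n-1}=\bar L(\partial_x-\mu),\qquad(\partial_x+\mu)L_n=\bar L(\partial_x+\mu). \label{inter}
\end{equation}
Indeed, on expanding, the two sides differ by multiplication by $\pm[\mu_t+a(\mu_{xx}-3\bar V\mu+\mu^3)_x]$. Applying the first difference to $\theta$ shows that this function is zero.

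Given a mode $h$ of $L_{n-1}$ and a constant $c$, define
\begin{equation}
K=\frac1\theta\Big(2\int_{-\infty}^x\theta h_x\,dx'-c\Big),\qquad f=c-h+K,\qquad\text{so that}\quad f_x=h_x-\mu K. \label{step}
\end{equation}
Here $f(-\infty)=0$. Also $f_x$ is a Schwartz function, since $\mu$ decreases rapidly at $-\infty$ and $K$ at $+\infty$. We have $(\partial_x+\mu)f=(\partial_x-\mu)(h-c)$, so (\ref{inter}) gives $(\theta L_nf)_x=0$. Letting $x\to-\infty$, we see that $f$ is a mode of $L_n$.

Every mode of $L_n$ arises in this way. It suffices to invert (\ref{step}) at $t=0$, by
\begin{equation}
c=2\int_{-\infty}^\infty\frac{f_x}{\theta}\,dx,\qquad h=c-f-2\theta\int_x^\infty\frac{f_x}\theta\,dx'. \label{back}
\end{equation}
Then $h_x=f_x-2\theta_x\int_x^\infty f_x/\theta$ is a Schwartz function, and (\ref{th}) gives $|c|+\nu(h)\le C\nu(f)$.

Integrating by parts in $K$ and using (\ref{th}), we get $|K|\le C\sup|h|+|c|$. This proves the bounds on $f$ and $f_x$. Next let $H=h-c$, and use tildes for a second mode. From $(f-H)_x=-\mu(f+H)$ we obtain $(f-H)_x(\tilde f+\tilde H)=(\tilde f-\tilde H)_x(f+H)$. Integration gives
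\begin{equation}
S(f,\tilde f)=S(h,\tilde h)-\tilde ch+c\tilde h+H\tilde f-f\tilde H, \label{Sstep}
\end{equation}
which proves the bound on $S$.

Finally, write
\[
K=\frac{2h-c}{\theta}+\frac2\theta\int_{-\infty}^x(\theta-1)h_x\,dx'.
\]
The last term tends to zero uniformly by (\ref{th}). Indeed, on $x'\le\gamma_nt$ we have $\theta\to1$ with $h_x$ bounded, and on $x'\ge\gamma_nt$ we have $h_x\to0$ by induction. Hence
\[
f=h+(c-2h)(1-\theta^{-1})+o(1),\qquad f_x=h_x+(c-2h)(1-\theta^{-1})_x+o(1).
\]
By induction, $h$ tends to a constant $h_\infty$ uniformly on $x\ge\gamma_nt$. Together with (\ref{sig}), this gives (\ref{as}) with $p_n=c-2h_\infty$. Convergence along lines follows from (\ref{as}) and (\ref{Sstep}).
\end{proof}

If $b>0$, the lemma applies equally in $y$. If $b=0$, the modes $g(y)$ do not depend on $t$, and the first two bounds in (\ref{bd}) are immediate.

\subsection{Bounds which are uniform in time}

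For modes $f_1,\dots,f_n$ of $L_N$ with $\nu(f_j)=1$, put
\[
D(f_1,\dots,f_n)=\int_{x_1<\dots<x_n<x}\det\big(f_{j,x}(x_i,t)\big).
\]
By (\ref{Phi}) and (\ref{ord}), $D$ is, up to sign, the Pfaffian of the matrix $S(f_i,f_j)$, bordered by the $f_i$ when $n$ is odd. Lemma 1 and Hadamard's inequality give $|D|\le C^nn^{n/4}$. The derivative $D_x$ is a sum of $n$ terms, each $\pm f_{j,x}$ times the $D$ of the other modes. It therefore obeys a bound of the same form for $t\ge1$.

Choose a smooth compactly supported probability density $\pi$. Let $f^s$ and $g^{s'}$ be the modes in $x$ and $y$ with initial derivatives $\pi(x-s)$ and $\pi(y-s')$. The solution of (\ref{lin}) with initial value $F_0*(\pi\otimes\pi)$ is $\iint F_0(s,s')f^s_xg^{s'}_y\,ds\,ds'$. By the Cauchy-Binet formula, the $n$th term of its series (\ref{tau}) is
\begin{equation}
\frac1{n!}\int D(f^{s_1},\dots,f^{s_n})\,D(g^{s_1'},\dots,g^{s_n'})\prod_{j=1}^nF_0(s_j,s_j')\,ds_jds_j'. \label{CB}
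\end{equation}
This is bounded by $C^nn^{n/2}\|F_0\|_1^n/n!$, which is summable and independent of $t$ and $\pi$. Differences are estimated in the same way. As $\pi$ shrinks to the delta function, the initial values converge in $\cS$. For any two solutions of (\ref{lin}) we thus obtain
\begin{equation}
\sup_{x,y,\ t\ge0}\big|\tau[F(t)]-\tau[\tilde F(t)]\big|\le C_R\|F_0-\tilde F_0\|_1
\quad\text{if }\|F_0\|_1,\|\tilde F_0\|_1\le R. \label{unif}
\end{equation}

Differentiating (\ref{CB}) gives the same estimate for $\tau_x$, $\tau_y$ and $\tau_{xy}$ on $t\ge1$, with one change when $b=0$. In that case the factor $g^{s'}_y=\pi(y-s')$ is integrated against $|F_0|$, and the norm $\|F_0\|_1$ is replaced by $\|F_0\|_1+\sup_y\|F_0(\cdot,y)\|_1$.

\subsection{Asymptotic analysis for general initial data}

Suppose first that $F_0$ is a finite sum of products. Then (\ref{pf}) holds at all times, with modes $f_i$ and $g_i$, and
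\[
\tau=[\Phi\Psi],\quad\tau_x=[\alpha_x\Phi\Psi],\quad\tau_y=[\Phi\Psi\beta_y],\quad\tau_{xy}=[\alpha_x\Phi\Psi\beta_y].
\]
By Lemma 1, $\Phi$ is bounded and $\alpha_x=\sum_n\mathbf p_n\sigma_{n,x}+o(1)$, where each $\mathbf p_n$ is a constant linear combination of the $e_i$. Along $x=a\kappa_n^2t+z$, $\Phi$ converges locally uniformly in $z$. Its limit solves $\Phi_z=\mathbf p_n\sigma_{n,z}\Phi$. Because $\mathbf p_n^2=0$, the limit equals $(1+\mathbf p_n\sigma_n)\Phi_*$ with constant $\Phi_*$, and so is of the first degree in $\sigma_n$. The same holds for $\Psi$ when $b>0$, while $\Psi$ does not depend on $t$ when $b=0$. This gives two conclusions as $t\to\infty$.

\smallskip
\emph{1) Away from the solitons.} If $|x-a\kappa_n^2t|\to\infty$ for every $n$, then $\tau_x,\tau_{xy}\to0$ uniformly in $y$. If $b>0$, the same holds with $x$ and $y$ exchanged.

\smallskip
\emph{2) Near the solitons.} If $b>0$, and $x-a\kappa_n^2t$ and $y-b\hat\kappa_m^2t$ stay bounded, then $\tau-\phi_{nm}\to0$, where
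\begin{subequations}\label{lim}
\begin{equation}
\phi_{nm}=c_1+c_2\sigma_n+c_3\hat\sigma_m+c_4\sigma_n\hat\sigma_m
\end{equation}
with constants $c_j$ depending on $n,m$. If $b=0$ and $x-a\kappa_n^2t$ stays bounded, then $\tau-\phi_n\to0$ uniformly in $y$, where
\begin{equation}
\phi_n=h_n(y)+\sigma_n\,g_n(y).
\end{equation}
\end{subequations}
In both cases the derivatives $\partial_x$, $\partial_y$ and $\partial_x\partial_y$ converge as well.

\smallskip
Now approximate a general $F_0$ in $\cS$ by finite sums of products. By section 4.2, the functions $\tau,\tau_x,\tau_y,\tau_{xy}$ converge uniformly in $x$, $y$ and $t\ge1$. So the limits (\ref{lim}) form a Cauchy sequence together with these derivatives. The constants $c_j$ therefore converge, and $h_n,g_n$ converge uniformly with their first derivatives. Conclusions 1) and 2) thus hold for every $F_0\in\cS$, with bounded $C^1$ functions $h_n,g_n$ whose derivatives vanish at infinity.

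Let $\cG$ be the set of $u_0\in\cS$ whose solution exists for all $t\ge0$ with $\langle u\rangle$ bounded above. By Theorem 2 and (\ref{key}), this is equivalent to $\inf_{x,y,\,t\ge0}\tau>0$. By (\ref{lip}) and (\ref{unif}), that condition is open in $L^1$. It holds for $u_0=0$, where $\tau=1$.

For $u_0\in\cG$, the limits (\ref{lim}) inherit the positive lower bound of $\tau$. Every sequence of points with $t\to\infty$ has a subsequence to which 1) or 2) applies. Inserting these conclusions in $u=2(\tau_x\tau_y-\tau\tau_{xy})/\tau^2$, we finally obtain the following result.

\begin{theorem}
For the boundaries (\ref{Theta}), the set $\cG$ is open in $\cS$ with respect to the $L^1$ norm. It contains all $u_0\in\cS$ with $\|u_0\|_1<\epsilon$, where $\epsilon>0$ depends only on $a$, $b$ and the boundaries. For every $u_0\in\cG$, as $t\to\infty$,
\begin{align*}
u&=\sum_{n=1}^N\frac{2\sigma_{n,x}\,(g_nh_n'-h_ng_n')}{(h_n+\sigma_ng_n)^2}+o(1)&&(b=0),\\
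u&=\sum_{n=1}^N\sum_{m=1}^M\frac{2(c_2c_3-c_1c_4)\,\sigma_{n,x}\hat\sigma_{m,y}}{(c_1+c_2\sigma_n+c_3\hat\sigma_m+c_4\sigma_n\hat\sigma_m)^2}+o(1)&&(b>0),
\end{align*}
uniformly on the plane. Here $h_n(y)$, $g_n(y)$ and $c_j=c_j(n,m)$ are as in (\ref{lim}), and the denominators are bounded away from zero.
\end{theorem}

Each term comes from a manifold of the form (\ref{old}), with a hyperbolic tangent for $f$. For zero boundaries the sums are empty. Each differentiated Airy mode in (\ref{CB}) then contributes a factor $t^{-1/3}$. So for $u_0\in\cG$, $\sup|u|$ is $O(t^{-1/3})$ for the K-dV equation and $O(t^{-2/3})$ for the NNV equation.

\subsection{(1,1) dromion solution and its stability}

Let $N=1$. Taking $h=0$ and $c=1$ in (\ref{step}) shows that $\sigma_1$ is a mode. If $b>0$, let $M=1$ and $g=\hat\sigma_1$. If $b=0$, let $g(y)$ increase from 0 to 1 with a Schwartz derivative. For $m>-1$, the choice $F=m\sigma_{1,x}g_y$ gives the (1,1) dromion
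\begin{equation}
\tau=1+m\sigma_1g,\qquad u=-\frac{2m\,\sigma_{1,x}\,g_y}{(1+m\sigma_1g)^2}. \label{drom}
\end{equation}
Since $\tau\ge\min(1,1+m)$, its initial value lies in $\cG$, whatever the amplitude. By Theorem 3, any Schwartz perturbation which is small enough in $L^1$ gives a solution converging uniformly to a single dromion of the same velocity. By (\ref{lip}) and (\ref{unif}), the limiting manifold differs from $1+m\sigma_1g$ by at most a constant times the $L^1$ norm of the perturbation. In this sense the dromion is asymptotically stable, the boundaries being kept fixed.

Dromions also form from arbitrarily small data. For $N=1$, (\ref{back}) gives $h_\infty=c-f(+\infty)$, so that $p_1=2\int f_x\sigma_1\,dx$ at $t=0$. For $N=M=1$, the first term of (\ref{tau}) and the bounds of section 4.2 on the others then yield
\[
c_2c_3-c_1c_4=2\iint u_0(x,y)\,\sigma_1(x,0)\,\hat\sigma_1(y,0)\,dx\,dy+O(\|u_0\|_1^2).
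\]

\subsection{Singular solutions}

Some restriction on the data is necessary in Theorem 3. Take the initial value of (\ref{drom}) with $m>0$, so that $\|u_0\|_1=2\ln(1+m)$, but now set $V=W=0$. Then $\tau=1+mfg$, where $f$ is given by (\ref{airy}) and $g(+\infty,t)=1$. The function $A$ oscillates about zero at $-\infty$, so $m_*=-1/\min A$ is positive.

By dominated convergence, $f((3at)^{1/3}z,t)\to A(z)$. If $m>m_*$, then $\tau$ eventually takes negative values, and by Theorem 2 the solution blows up in $L^1$ in finite time. For the K-dV equation this threshold is sharp within the family. Indeed $f\ge\min A$ and $0\le g\le1$, so $\tau\ge1-m/m_*$, and $u_0\in\cG$ when $m<m_*$. Thus a large dromion is stable while its boundary drives it, and becomes singular when the boundary is removed.

\section{Discussion}

In this paper, we have found the general solution (\ref{gen}) of the trilinear equations of the (2+1) dimensional K-dV and NNV equations. We have also shown that the series (\ref{tau}) gives every localized solution and determines its lifespan. The manifolds (\ref{old}) are a degenerate case of the first construction, and their product form is the simplest case of the second. They reappear as the long time limit of every solution starting in $\cG$.

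Theorem 1 is local, and Theorem 3 is restricted to the boundaries (\ref{Theta}). We have not treated global solutions for which $\inf\tau$ comes arbitrarily close to zero as $t\to\infty$, nor boundaries which themselves carry radiation. Theorem 2 covers both situations and reduces them to the study of the linear equation (\ref{lin}) and the series (\ref{tau}).

\appendix
\section{The bound on $S$ for zero boundary}

For modes of $L_0$, the value of $S(f,\tilde f)$ at $x=+\infty$ is conserved, and at $t=0$ it is at most $2\nu(f)\nu(\tilde f)$ in modulus. It remains to bound $\int_x^\infty f\tilde f_x\,dx'$, and the same integral with the modes exchanged. By (\ref{airy}) and Fubini's theorem, it is enough to show that
\[
J(p,q)=\int_0^\infty A(z+p)\Ai(z+q)\,dz
\]
is bounded on the plane. We have $J(p,q)+J(q,p)=1-A(p)A(q)$. So $J(q,q)$ is bounded, and we may assume $p<q$. The derivative $J_p$ is the Airy kernel \cite{TW},
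\[
\mathcal K(p,q)=\int_0^\infty\Ai(z+p)\Ai(z+q)\,dz=\frac{\Ai(p)\Ai'(q)-\Ai'(p)\Ai(q)}{p-q}.
\]
We must therefore bound $\int_p^q\mathcal K(s,q)\,ds$. Put $\lambda=\max(1,-q)^{1/2}$. The classical asymptotics of the Airy function give, for $s\le q$,
\[
|A(s)|\le C\lambda^{-3/2},\qquad|\Ai(s)|\le C\lambda^{-1/2},\qquad|\Ai'(q)|\le C\lambda^{1/2}.
\]
They also give $\mathcal K(s,s)=\Ai'(s)^2-s\Ai(s)^2\le C\lambda$ for $q-1\le s\le q$.

On $q-\lambda^{-1}\le s\le q$, the Cauchy-Schwarz inequality gives $|\mathcal K(s,q)|\le C\lambda$, so this part of the integral is bounded. On the remaining part, $(q-s)^{-1}$ is monotone and at most $\lambda$. By the second mean value theorem, that part is at most
\[
2\lambda\Big(|\Ai'(q)|\sup_{s\le q}|A(s)|+|\Ai(q)|\sup_{s\le q}|\Ai(s)|\Big)\le C.
\]

\section{Soliton boundaries through Hirota bilinearization}

In terms of Hirota's operators, $\Theta_{n-1}^2L_{n-1}\theta_n=(D_t+aD_x^3)\Theta_n\cdot\Theta_{n-1}$. The right side is a sum over pairs $J\subset\{1,\dots,n\}$, $J'\subset\{1,\dots,n-1\}$. The pairs with $n\notin J$ cancel by antisymmetry.

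Among the others, fix $J\cap J'$ and the symmetric difference, whose elements we relabel $1,\dots,m$ in increasing order. Put $\epsilon_i=1$ on $J\setminus J'$ and $\epsilon_i=-1$ on $J'\setminus J$, so that $\epsilon_m=1$. Up to a common factor, the sum of these terms is
\[
\Sigma=\sum_{\epsilon:\ \epsilon_m=1}\Big[\Big(\sum_i\epsilon_i\kappa_i\Big)^3-\sum_i\epsilon_i\kappa_i^3\Big]\prod_{i<j}(\kappa_j-\epsilon_i\epsilon_j\kappa_i).
\]
It vanishes for $m=1$. For $m\ge2$, the bialternant formula for the Schur function $s_{(2,1)}$ gives
\[
H(\kappa)\equiv\Big[\Big(\sum\kappa_i\Big)^3-\sum\kappa_i^3\Big]\prod_{i<j}(\kappa_j-\kappa_i)=3\det\big(\kappa_j^{d_i}\big),
\]
where $d=(0,1,\dots,m-3,m-1,m+1)$. The summand of $\Sigma$ is odd under $\epsilon\to-\epsilon$. Hence
\[
\Sigma=\frac12\sum_{\epsilon\in\{\pm1\}^m}\epsilon_m\prod_j\epsilon_j^{\,j-1}\,H(\epsilon_1\kappa_1,\dots,\epsilon_m\kappa_m).
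\]
This sum retains only the monomials of $H$ whose exponents have the parities of $(0,1,\dots,m-2,m)$. That list and $d$ contain different numbers of odd entries, so there are no such monomials. Thus $\Sigma=0$ and $L_{n-1}\theta_n=0$.

\end{document}
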